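\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathcal F}
\newcommand{\z}{\mathfrak z}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\Large\bf A Bochner theorem for quaternionic K\"ahler manifolds\\[.3em] of arbitrary signature}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that compact para-quaternionic K\"ahler manifolds and compact indefinite quaternionic K\"ahler manifolds of non-zero scalar curvature have no non-zero Killing vector fields. Neither geodesic completeness nor real analyticity is assumed. In particular, a compact half conformally flat Einstein four-manifold of signature $(2,2)$ with a non-zero conformal Killing vector field is Ricci-flat.
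\end{abstract}

\section*{Introduction}

By a theorem of Bochner \cite{Bo}, a compact Riemannian manifold of negative Ricci curvature has no non-zero Killing vector field. Quaternionic K\"ahler manifolds are Einstein, so among the compact Riemannian ones only those of positive scalar curvature can have continuous symmetries. For indefinite Einstein metrics there is no such theorem. The product of a round two-sphere and a compact hyperbolic surface, with the difference of the two metrics, is Einstein and has Killing fields, and its scalar curvature can be given either sign by changing the sign of the metric.

The aim of this paper is to determine, in every signature, which compact quaternionic K\"ahler manifolds can carry a Killing field. We treat the quaternionic and the para-quaternionic case together, labelling them by a sign $\varepsilon$ as in \cite{DV}.

\begin{definition}
Let $\varepsilon=\pm1$. An \emph{$\varepsilon$-quaternionic K\"ahler manifold} $(M,g,Q)$ is a connected smooth pseudo-Riemannian $4n$-manifold of non-zero scalar curvature, together with a parallel bundle $Q$ of skew-symmetric endomorphisms which has local frames $J_1,J_2,J_3$ with
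\[
J_1^2=-\Id,\qquad J_2^2=\varepsilon\,\Id,\qquad J_3=J_1J_2=-J_2J_1 .
\]
If $n=1$ we also require that $g$ is Einstein and that the half of the Weyl tensor acting on $Q$ vanishes. We call $M$ \emph{positive} if $\mathrm{scal}\cdot g$ is positive definite.
\end{definition}

For $\varepsilon=-1$ the holonomy lies in $Sp(p,q)\cdot Sp(1)$ and the signature is $(4p,4q)$. For $\varepsilon=+1$ the manifold is called para-quaternionic K\"ahler, the restricted holonomy lies in $Sp(2n,\R)\cdot SL(2,\R)$ and the signature is $(2n,2n)$. Compact manifolds are understood to have no boundary. We will prove the following statement (Theorem \ref{thm:main}):
\begin{quote}
\emph{A compact $\varepsilon$-quaternionic K\"ahler manifold with a non-zero Killing vector field is positive.}
\end{quote}

Non-compact indefinite examples with Killing fields are plentiful. They include symmetric spaces \cite{AC1,DJS}, para-quaternionic quotients \cite{BV,V}, and the metrics given by the hyper-K\"ahler/quaternionic K\"ahler (HK/QK) correspondence \cite{Ha,ACM} and its para-version \cite{DV}. Much less is known in the compact case. The closest earlier result that we know of concerns dimension four and makes an assumption on the curvature: a compact Jordan--Osserman manifold of signature $(2,2)$ has constant curvature or is Ricci-flat \cite{BGGV}.

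The proof is based on the moment map $\mu\in\Gamma(Q)$ of the Killing field, which is due to Galicki and Lawson \cite{GL} and, for $\varepsilon=+1$, to Vukmirovi\'c \cite{V}. For $\varepsilon=-1$ it is enough to examine a maximum of $|\mu|^2$, a function whose Morse theory was studied in the positive case by Battaglia \cite{Ba}.

For $\varepsilon=+1$ a maximum gives no contradiction, and most of the paper is concerned with this case. We regard $\mu$ as a function $f$ on the circle bundle of null directions in $Q$. This bundle carries the twistor foliation \cite{P,BE,LM}, whose leaves are flat affine manifolds. An integration by parts along the leaves shows that $|f|^{-s}$ cannot be integrable for $s$ close to $1$. The main step is to prove that it is integrable for all $s<1$. Locally this is false, because $f$ may be a perfect square, so compactness has to be used a second time. We show that the leaves through the worst zeros of $f$ carry a distinguished affine function, and use it to raise the exponent of integrability. This step is a weighted, leafwise relative of the theorem of Goldman and Hirsch \cite{GH} that the holonomy of a compact affine manifold with parallel volume preserves no proper affine subspace.

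Section 2 draws the consequences for isometry groups, for the HK/QK correspondence and for four-manifolds. We do not decide whether compact indefinite $\varepsilon$-quaternionic K\"ahler manifolds \emph{without} Killing fields exist, and we know of no example.

\section{The vanishing theorem}

Let $(M,g,Q)$ be an $\varepsilon$-quaternionic K\"ahler manifold, with Levi-Civita connection $\nabla$ and curvature $R(U,U')=[\nabla_U,\nabla_{U'}]-\nabla_{[U,U']}$. For $J,J'\in Q$ we define $\langle J,J'\rangle$ and $\omega_J$ by
\[
JJ'+J'J=\langle J,J'\rangle\,\Id,\qquad \omega_J=g(J\cdot,\cdot).
\]
Let $\z$ be the centraliser of $Q$ in $\mathfrak{so}(TM)$. There is a parallel decomposition $\mathfrak{so}(TM)=Q\oplus\z\oplus\mathfrak m$, orthogonal for the trace form.

We use the standard decomposition of the curvature tensor \cite{AC1,AC2,DJS},
\begin{equation}\label{eq:R}
R=\nu R_0+W,\qquad \nu=\frac{\mathrm{scal}}{4n(n+2)},
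\end{equation}
where $\nu$ is constant, $R_0$ is the curvature tensor of the $\varepsilon$-quaternionic projective space of the same signature, and $W$ is an algebraic curvature tensor with values in $\z$. In particular $R$ takes values in $Q\oplus\z$, and its $Q$-component satisfies $\langle R^Q,J\rangle=\nu\,\omega_J$. Replacing $g$ by $\nu g$ changes neither $\nabla$ nor the Killing fields. We may therefore assume that $\nu=1$, so that
\begin{equation}\label{eq:RQ}
\langle R^Q(U,U'),J\rangle=g(JU,U').
\end{equation}
With this normalisation, $M$ is positive if and only if $g$ is positive definite.

Throughout this section $X$ is a Killing field which is not identically zero. Recall that $\nabla_U(\nabla X)=R(U,X)$, so $X$ and $\nabla X$ have no common zero. The following lemma is the existence of the moment map \cite{GL,V}. We include the proof to fix the constants.

\begin{lemma}\label{lem:mu}
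We have $\nabla X=\mu+\kappa$ with $\mu\in\Gamma(Q)$ and $\kappa\in\Gamma(\z)$, and
\begin{equation}\label{eq:dmu}
\langle\nabla_U\mu,J\rangle=-g(JX,U)\qquad\text{for all } J\in Q .
\end{equation}
In particular $\mu$ is not identically zero.
\end{lemma}

\begin{proof}
The $\mathfrak m$-component of $\nabla X$ is parallel, so it commutes with all curvature endomorphisms. Let $(U_i)$ and $(U^i)$ be $g$-dual bases. Pair symmetry and \eqref{eq:RQ} give $\sum_iR(U_i,JU^i)=-2nJ$ for $J\in Q$. Hence the $\mathfrak m$-component commutes with $Q$. It therefore lies in $\z$ and is zero. Eq.~\eqref{eq:dmu} is the $Q$-component of $\nabla_U(\nabla X)=R(U,X)$.
\end{proof}

From here until Theorem \ref{thm:main} we assume that $M$ is compact and $\varepsilon=+1$. The elements of $Q_x$ with square $-\Id$ form a hyperboloid with two contractible sheets. After passing to a double cover if necessary, we can therefore choose $J_1$ globally. Let
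\[
\pi:P=\{J_2\in Q:\ J_2^2=\Id,\ J_1J_2=-J_2J_1\}\longrightarrow M .
\]
This is a compact circle bundle. The pull-back of $Q$ to $P$ has the tautological frame
\[
N=\tfrac12(J_2+J_1),\qquad \bar N=\tfrac12(J_2-J_1),\qquad S=J_1J_2,
\]
which satisfies
\[
N^2=\bar N^2=0,\qquad N\bar N+\bar NN=\Id,\qquad [N,\bar N]=S,\qquad SN=N .
\]
Every null line in $Q_x$ is spanned by $N$ for exactly one point of $P_x$. The space $\ker N=\operatorname{im}N$ is totally null of dimension $2n$. On it $S$ is the identity, $\omega_S$ vanishes and $\omega_{\bar N}$ is non-degenerate. We omit $\pi^*$ and $\pi_*$ from the notation.

Write the connection form of $Q$ in this frame as $\frac12\alpha S+\beta N+\ell\bar N$, where $\alpha,\beta,\ell\in\Omega^1(P)$. Thus
\begin{equation}\label{eq:conn}
\nabla N=\alpha N-\ell S,\qquad \nabla\bar N=-\alpha\bar N+\beta S,\qquad \nabla S=-2\beta N+2\ell\bar N .
\end{equation}
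The form $\ell$ is non-zero on vertical vectors, since rotating $J_2$ moves $N$ in the direction of $S$. From \eqref{eq:RQ} and \eqref{eq:conn} we obtain
\begin{equation}\label{eq:str}
\begin{aligned}
d\ell&=\alpha\wedge\ell+\omega_N, &\qquad d\omega_N&=\alpha\wedge\omega_N-\ell\wedge\omega_S,\\
d\beta&=-\alpha\wedge\beta+\omega_{\bar N}, &\qquad d\omega_{\bar N}&=-\alpha\wedge\omega_{\bar N}+\beta\wedge\omega_S .
\end{aligned}
\end{equation}
We define
\[
\F=\{Y\in TP:\ \ell(Y)=0,\ NY=0\},\qquad \Theta=\ell\wedge\omega_N^n,\qquad \vol=\Theta\wedge\omega_{\bar N}^n .
\]
The projection identifies $\F$ with $\ker N$. The $(2n+1)$-form $\Theta$ is decomposable with kernel $\F$, so $\vol$ is a volume form on $P$. We write $\dv$ for the divergence with respect to $\vol$.

\begin{lemma}\label{lem:fol}
The distribution $\F$ is integrable, and $\nabla$ induces a flat torsion-free connection on each leaf. For $Z\in\Gamma(\F)$ let $\tr\nabla Z$ denote the trace of $\nabla Z\in\operatorname{End}\F$. Then
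\begin{equation}\label{eq:div}
\dv Z=\tr\nabla Z+\alpha(Z).
\end{equation}
Moreover, there is a vector field $V\in\Gamma(\F)$ with $\tr\nabla V=n$.
\end{lemma}

\begin{proof}
Since $\omega_N^{n+1}=0$, Eq.~\eqref{eq:str} gives $d\Theta=(n+1)\alpha\wedge\Theta$. Hence $\F$ is integrable. Along a leaf $\nabla N=\alpha N$, so $\ker N$ is parallel and the leaf is immersed totally geodesically in $M$.

For $Y_1,Y_2,Y_3\in\ker N$ and any $U$ we have $g(R(Y_1,Y_2)Y_3,U)=g(R(Y_3,U)Y_1,Y_2)$. The $\bar N$-component of $R(Y_3,U)$ is $g(NY_3,U)=0$, and $N$, $S$ and $\z$ preserve the null space $\ker N$. So this expression vanishes and the leaves are flat.

Let $\omega$ be the restriction of $\omega_{\bar N}$ to a leaf. By \eqref{eq:conn},
\begin{equation}\label{eq:nomega}
\nabla\omega=-\alpha\otimes\omega,\qquad\text{hence}\qquad \mathcal L_Z\,\omega^n=\big(\tr\nabla Z-n\alpha(Z)\big)\,\omega^n .
\end{equation}
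Together with $\mathcal L_Z\Theta=(n+1)\alpha(Z)\Theta$ this proves \eqref{eq:div}.

Define $V$ by $\iota_V\omega=\beta|_{\F}$. On a leaf, \eqref{eq:str} gives $\mathcal L_V\omega=d\beta-\iota_V(\alpha\wedge\omega)=(1-\alpha(V))\,\omega$. Comparison with \eqref{eq:nomega} shows that $\tr\nabla V=n$.
\end{proof}

The components of the moment map are the functions
\[
f=\langle\mu,N\rangle,\qquad v=\langle\mu,S\rangle,\qquad w=\langle\mu,\bar N\rangle
\]
on $P$, so that $\mu=\frac12vS+wN+f\bar N$. By \eqref{eq:dmu} and \eqref{eq:conn},
\begin{equation}\label{eq:df}
\begin{aligned}
df&=f\alpha-v\ell-g(NX,\cdot),\\
dv&=2w\ell-2f\beta-g(SX,\cdot),\\
dw&=v\beta-w\alpha-g(\bar NX,\cdot).
\end{aligned}
\end{equation}
In particular $Zf=\alpha(Z)f$ for all $Z\in\Gamma(\F)$. This allows us to integrate by parts against negative powers of $|f|$.

\begin{lemma}\label{lem:parts}
Let $0\le s\le s'$ and $\delta>0$, and suppose that $|f|^{-s}$ is integrable on $P$. Put
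\[
h=|f|^{-s}(f^2+\delta)^{-(s'-s)/2},\qquad t=s+(s'-s)\frac{f^2}{f^2+\delta}\in[s,s'].
\]
Then, for all $Z\in\Gamma(\F)$,
\begin{equation}\label{eq:parts}
\int_P h\,\big(\tr\nabla Z+(1-t)\,\alpha(Z)\big)\,\vol=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:div} the integrand is $\dv(hZ)$ wherever $h$ is smooth. This settles the case $s=0$. If $s>0$ then $f\neq0$ almost everywhere. We replace $|f|^{-s}$ by $(f^2+\delta')^{-s/2}$, apply Stokes' theorem and let $\delta'\to0$. The integrands are dominated by a constant multiple of $|f|^{-s}$.
\end{proof}

We now study the integrability of $|f|^{-s}$. Let
\[
\Sigma=\{\,f=0,\ df=0,\ \operatorname{rank}\Hess f\le1\,\}\subset P .
\]
This set is compact. It is a union of leaves, because the flow of a section of $\F$ multiplies $f$ by a positive function.

\begin{lemma}\label{lem:loc}
For $0\le s<1$ the function $|f|^{-s}$ is locally integrable on $P\setminus\Sigma$.
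\end{lemma}

\begin{proof}
This is clear near points where $f\ne0$ or $df\ne0$. Near any other point of $P\setminus\Sigma$, the Morse lemma with parameters gives coordinates in which $f=q(x_1,x_2)+c(x_3,x_4,\dots)$, with $q=\pm(x_1^2+x_2^2)$ or $q=x_1x_2$. The push-forward under $q$ of the Lebesgue measure of a disc has a density with at most a logarithmic singularity, so this density lies in $L^r$ for all $r<\infty$. By H\"older's inequality the integral of $|q+c|^{-s}$ over the disc is bounded uniformly in $c$.
\end{proof}

To describe $\Sigma$ we write locally $TM=E\otimes H$, where $E$ and $H$ are real symplectic bundles of ranks $2n$ and $2$, and $g$ is the product of the two symplectic forms \cite{DJS}. Then $\z=\mathfrak{sp}(E)$, $Q=\mathfrak{sp}(H)$, and $W$ is given by a totally symmetric quartic form on $E$. We first use compactness to exclude two kinds of zeros of $X$.

\begin{proposition}\label{prop:zeros}
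There is no zero of $X$ at which
\begin{enumerate}
\item[(i)] $\kappa=0$ and $\mu$ is null, or
\item[(ii)] $\mu=0$ and $\kappa$ has rank one as an endomorphism of $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that there is such a zero, and let $D$ be its component in the zero set of $X$. Since $X$ is linear in normal coordinates centred at a zero, $D$ is a compact submanifold with $TD=\ker\nabla X$. The endomorphism $\nabla X$ is non-zero and parallel along $D$. In both cases we exhibit an exact volume form on $D$, which contradicts Stokes' theorem.

(i) Along $D$ we have $\mu=wN$ at a unique point of each fibre of $P$, and $w\neq0$ there. This lifts $D$ to $P$, with $TD=\ker N$. Since $\mu$ is parallel, \eqref{eq:conn} gives $\ell=0$ and $\alpha=-dw/w$ on the lift. By \eqref{eq:str}, $d(\beta/w)=\omega_{\bar N}/w$. This is an exact symplectic form on $D$.

(ii) We have $\kappa=\pm\Omega(e,\cdot)e$, where $\Omega$ is the symplectic form of $E$ and $e$ is a parallel section of $E|_D$, determined up to sign. Then $TD=e^\perp\otimes H$. The flow of $X$ fixes $D$ pointwise and preserves $W$, so $\kappa\cdot W=0$. This says that the product of the polynomials $\Omega(e,\cdot)$ and $W(e,\cdot,\cdot,\cdot)$ vanishes. Hence
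\begin{equation}\label{eq:We}
W(e,\cdot,\cdot,\cdot)=0 .
\end{equation}

Choose $e_\infty$ with $\Omega(e,e_\infty)=1$. The possible choices form an affine space, so the pair $\pm(e,e_\infty)$ can be chosen globally on $D$. Put $e_0=e$ and $m=n-1$, and complete the pair locally by a symplectic frame $e_1,\dots,e_{2m}$ of its symplectic complement. Choose also a local symplectic frame of $H$. Indices $a,b,c,d$ run over $0,1,\dots,2m,\infty$, indices $i,j$ run over $1,\dots,2m$, and capital indices refer to $H$. The matrices of the symplectic forms are $\Omega_{ab}$ and $\Omega_{AB}$, with $\Omega_{12}=1$ on $H$.

Let $\vartheta^{aA}$ be the dual coframe, pulled back to $D$, so that $\vartheta^{\infty A}=0$. Write the connection form of $E$ as $\Gamma^a{}_b=\Gamma^{ac}\Omega_{cb}$ with $\Gamma^{ac}$ symmetric. As $e_0$ is parallel, $\Gamma^{a\infty}=0$. By \eqref{eq:R},
\[
d\Gamma^{ab}+\Omega_{cd}\,\Gamma^{ac}\wedge\Gamma^{db}=k\,\Omega_{AB}\,\vartheta^{aA}\wedge\vartheta^{bB}+W^{ab},
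\]
where $k\ne0$ is the constant that appears in the Maurer--Cartan equations of the model space $Sp(2n+2,\R)/(Sp(2n,\R)\times SL(2,\R))$. By \eqref{eq:We}, the two-forms $W^{ab}$ on $D$ involve only the $\vartheta^{iA}$, and the first Bianchi identity for $W$ gives $\Omega_{ij}W^{0i}\wedge\vartheta^{jA}=0$. We set
\begin{gather*}
\upsilon=\vartheta^{01}\wedge\vartheta^{02},\qquad \Xi=\Omega_{ij}\,\Gamma^{0i}\wedge\Gamma^{0j},\qquad \tau^A=\Omega_{ij}\,\Gamma^{0i}\wedge\vartheta^{jA},\\
\psi^{AB}=\Omega_{ij}\,\vartheta^{iA}\wedge\vartheta^{jB},\qquad \Phi=\psi^{AB}\wedge\psi_{AB},
\end{gather*}
where capital indices are lowered with $\Omega_{AB}$. The form $\Phi$ is a multiple of the fundamental four-form in the variables $\vartheta^{iA}$. Thus $\Phi^m$ is a non-zero multiple of their product, and $\upsilon\wedge\Phi^m$ is a volume form on $D$.

Let $d^\nabla$ be the covariant exterior derivative defined by $\Gamma^i{}_j$ and the connection of $H$. The structure equations give
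\begin{gather*}
d^\nabla\vartheta^{iA}=0,\qquad d^\nabla\vartheta^{0A}=-\tau^A,\qquad d^\nabla\tau^A=k\,\Omega_{CB}\,\vartheta^{0C}\wedge\psi^{BA},\\
d\Gamma^{00}=2k\,\upsilon-\Xi+W^{00}.
\end{gather*}
In particular $d^\nabla\psi^{AB}=0$ and $d\Phi=0$. Since $W^{00}\wedge\Phi^m=0$,
\begin{equation}\label{eq:A1}
d\big(\Gamma^{00}\wedge\Phi^m\big)=(2k\,\upsilon-\Xi)\wedge\Phi^m .
\end{equation}
If $m=0$ then $\Xi=0$ and this is the required volume form. If $m\geq1$, invariance under $Sp(2m,\R)$ and contraction with $\Omega_{ij}$ show that, in a symplectic frame,
\[
\vartheta^{iA}\wedge\vartheta^{jB}\wedge\psi_{AB}\wedge\Phi^{m-1}=\frac{\Omega_{ij}}{2m}\,\Phi^m .
\]
It follows that $-\tau^A\wedge\tau^B\wedge\psi_{AB}\wedge\Phi^{m-1}=\frac1{2m}\,\Xi\wedge\Phi^m$. We also have $d^\nabla\tau^A\wedge\vartheta^{0B}=k\,\upsilon\wedge\psi^{AB}$. Therefore
\begin{equation}\label{eq:A2}
d\big(2m\,\tau^A\wedge\vartheta^{0B}\wedge\psi_{AB}\wedge\Phi^{m-1}\big)=(2mk\,\upsilon+\Xi)\wedge\Phi^m .
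\end{equation}
The forms differentiated in \eqref{eq:A1} and \eqref{eq:A2} depend neither on the local frames nor on the common sign of $(e_0,e_\infty)$, so they are globally defined on $D$. Adding the two equations shows that $2nk\,\upsilon\wedge\Phi^m$ is exact.
\end{proof}

\begin{lemma}\label{lem:eta}
On $\Sigma$ neither $w$ nor $X$ vanishes. The leafwise one-form
\[
\eta=-\frac1{2w}\,g(\bar NX,\cdot)\big|_{\F}
\]
is nowhere zero on $\Sigma$, and on every leaf contained in $\Sigma$ it satisfies
\begin{equation}\label{eq:eta}
\alpha+d\log|w|=2\eta,\qquad \nabla\eta=-\eta\otimes\eta .
\end{equation}
\end{lemma}

\begin{proof}
Consider a point where $f=0$ and $df=0$. By \eqref{eq:df} we have $v=0$ and $NX=0$ there. Hence $\mu=wN$, $SX=X$ and $N\nabla X=N\kappa$. We differentiate the first equation of \eqref{eq:df} once more, using \eqref{eq:conn} and the second equation of \eqref{eq:df}:
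\[
\Hess f=-2w\,\ell\otimes\ell+\ell\otimes X^\flat+X^\flat\otimes\ell-g(N\kappa\,\cdot,\cdot),\qquad X^\flat=g(X,\cdot).
\]
We read this as a block matrix for the splitting of $TP$ into the vertical line and $\ker\ell\cong TM$, and suppose that its rank is at most one. Note that the rank of $N\kappa$ on $TM$ is the rank of $\kappa$ on $E$.

If $w=0$, the off-diagonal block must vanish. Then $X=0$ and $\mu=0$, and $\kappa$ has rank one on $E$. This is excluded by Proposition \ref{prop:zeros}(ii). So $w\ne0$, and the rank condition becomes
\begin{equation}\label{eq:rank1}
N\kappa\,U=\frac{g(X,U)}{2w}\,X\qquad\text{for all }U .
\end{equation}
If $X=0$ then $\kappa=0$, which is excluded by Proposition \ref{prop:zeros}(i). So $X$ is a non-zero vector in $\ker N$, and $\eta\neq0$ because $\omega_{\bar N}$ is non-degenerate on $\ker N$.

The first equation of \eqref{eq:eta} is the third equation of \eqref{eq:df} with $v=0$. For $Y=NU$ we have $\eta(Y)=g(N\bar NX,U)/2w=g(X,U)/2w$. By \eqref{eq:rank1},
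\[
\nabla_YX=(wN+\kappa)NU=\eta(Y)\,X .
\]
We now differentiate $\eta=-\omega(X,\cdot)/2w$ along the leaf. With \eqref{eq:nomega} this gives
\[
\nabla\eta=(-d\log|w|-\alpha+\eta)\otimes\eta=-\eta\otimes\eta. \qedhere
\]
\end{proof}

The second equation of \eqref{eq:eta} says that locally on the leaf $\eta=d\lambda/\lambda$, where $\lambda$ is a positive \emph{affine} function. This is used in the next proposition.

\begin{proposition}\label{prop:Z}
For every $s<1$ there is a vector field $Z_s\in\Gamma(\F)$ such that
\[
\tr\nabla Z_s+(1-s)\,\alpha(Z_s)>0\qquad\text{on }\Sigma .
\]
\end{proposition}

\begin{proof}
It suffices to construct $Z_s$ on a neighbourhood of $\Sigma$ on which $w\neq0$ and $\eta\ne0$, and then to multiply it by a cut-off function. On this neighbourhood choose $Y\in\Gamma(\F)$ with $\eta(Y)=1$, and define $K\in\Gamma(\operatorname{End}\F)$ by $K(Y')=\nabla_{Y'}Y-\eta(Y')Y$.

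For an endomorphism $L$ of a $2n$-dimensional space, the elementary symmetric functions $\sigma_j(L)$ and the Newton transformations $T_j(L)$ (cf.\ \cite{R}) are given by
\[
\det(\Id+zL)=\sum_j\sigma_j(L)z^j,\qquad T_j(L)=\sum_{i=0}^j(-1)^i\sigma_{j-i}(L)L^i .
\]
The adjugate of $\Id+zL$ is $\sum_jT_j(L)z^j$, and $\tr(T_j(L)L)=(j+1)\sigma_{j+1}(L)$. We put $r=2(1-s)>0$ and
\[
Z=\sum_{j=0}^{2n-1}c_j\,T_j(K)Y,\qquad c_0=\frac1{r+1},\qquad c_j=-\frac{j\,c_{j-1}}{r+j+1}.
\]
We claim that
\begin{equation}\label{eq:Z}
\tr\nabla Z+r\,\eta(Z)=1\qquad\text{on }\Sigma .
\end{equation}

We work in local affine coordinates on a leaf in $\Sigma$, with $\eta=d\lambda/\lambda$ as above. Let $y=Y/\lambda$, and let $L=\nabla y=K/\lambda$ be its Jacobian matrix. Since $d\lambda$ is parallel and $d\lambda(y)=1$, we have $d\lambda\circ L=0$. Consequently
\[
\sigma_{2n}(L)=\det L=0,\qquad d\lambda\big(T_j(L)y\big)=\sigma_j(L).
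\]
The Piola identity for the map $x\mapsto x+z\,y(x)$ states that the columns of the adjugate of $\Id+zL$ are divergence-free. The same then holds for each $T_j(L)$, so $\tr\nabla(T_j(L)y)=(j+1)\sigma_{j+1}(L)$. Hence
\[
\tr\nabla\big(\lambda^{r+j+1}T_j(L)y\big)=(r+j+1)\,\lambda^{r+j}\sigma_j(L)+(j+1)\,\lambda^{r+j+1}\sigma_{j+1}(L).
\]
The vector field on the left is $\lambda^rT_j(K)Y$. When we multiply by $c_j$ and sum over $j$, the terms with $\sigma_1,\dots,\sigma_{2n-1}$ cancel and the term with $\sigma_{2n}$ is zero. This leaves $\tr\nabla(\lambda^rZ)=\lambda^r$, which is \eqref{eq:Z}.

Finally let $Z_s=|w|^{1-s}Z$. By \eqref{eq:eta} and \eqref{eq:Z}, on $\Sigma$ we have
\[
\tr\nabla Z_s+(1-s)\,\alpha(Z_s)=|w|^{1-s}\big(\tr\nabla Z+r\,\eta(Z)\big)=|w|^{1-s}>0 . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:int}
The function $|f|^{-s}$ is integrable on $P$ for all $s\in[0,1)$.
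\end{proposition}

\begin{proof}
The set $I$ of those $s\in[0,1)$ for which this holds is an interval containing $0$. Suppose that $s_0=\sup I<1$, and let $Z=Z_{s_0}$ be given by Proposition \ref{prop:Z}. By continuity and compactness there are an open neighbourhood $\mathcal U$ of $\Sigma$, a constant $c>0$, and numbers $s\in I$ and $s'\in(s_0,1)$ such that
\[
\tr\nabla Z+(1-t)\,\alpha(Z)\ge c\qquad\text{on }\mathcal U,\text{ for all }t\in[s,s'].
\]
We apply Lemma \ref{lem:parts} and split the integral \eqref{eq:parts} into the parts over $\mathcal U$ and $P\setminus\mathcal U$. Since $h\le|f|^{-s'}$, this gives
\[
c\int_{\mathcal U}h\,\vol\le C\int_{P\setminus\mathcal U}|f|^{-s'}\vol,
\]
with $C$ independent of $\delta$. The right-hand side is finite by Lemma \ref{lem:loc}. As $\delta\to0$ the function $h$ increases to $|f|^{-s'}$. Hence $s'\in I$, which is a contradiction.
\end{proof}

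\begin{theorem}\label{thm:main}
Let $(M,g,Q)$ be a compact $\varepsilon$-quaternionic K\"ahler manifold of dimension $4n\geq4$ which admits a non-zero Killing vector field. Then $\varepsilon=-1$ and $M$ is positive.
\end{theorem}

\begin{proof}[Proof for $\varepsilon=+1$]
We have to show that this case does not occur. Let $V$ be the vector field of Lemma \ref{lem:fol}. By Proposition \ref{prop:int} we may apply Lemma \ref{lem:parts} with $Z=V$ and any $s=s'\in[0,1)$:
\[
\int_P|f|^{-s}\big(n+(1-s)\,\alpha(V)\big)\,\vol=0 .
\]
The function $\alpha(V)$ is bounded, so the integrand is positive when $s$ is close to $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof for $\varepsilon=-1$]
Now $\mu^2=-\rho\,\Id$ for a smooth function $\rho\ge0$, which is not identically zero by Lemma \ref{lem:mu}. Eq.~\eqref{eq:dmu} gives $d\rho=g(\mu X,\cdot)$. At a maximum point of $\rho$ the endomorphism $\mu$ is invertible, so $X$ vanishes there and
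\[
\Hess\rho\,(U,U)=g(\mu\nabla_UX,U)=-\rho\,g(U,U)+g(\mu\kappa U,U).
\]
Choose $J\in Q$ with $J^2=-\Id$ which anticommutes with $\mu$. It preserves $g$ and anticommutes with $\mu\kappa$. Therefore
\[
0\ge\Hess\rho\,(U,U)+\Hess\rho\,(JU,JU)=-2\rho\,g(U,U)
\]
for all $U$. Since $g$ is non-degenerate, it is positive definite.
\end{proof}

\begin{remark}
As a function of a spinor in $H$, $|f|^{-1}$ is homogeneous of degree $-2$. This is the weight for which integration over the fibres of $P$ produces solutions of the ultrahyperbolic wave equation, as in John's X-ray transform (see \cite{DW}). It explains the role of the exponent $s=1$, although $|f|^{-1}$ itself need not be integrable.
\end{remark}

\begin{remark}
Both compactness and the condition $\mathrm{scal}\neq0$ are needed, as the indefinite symmetric spaces and the flat tori show.
\end{remark}

\section{Symmetries of compact $\varepsilon$-quaternionic K\"ahler manifolds}

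In this section we collect some consequences of Theorem \ref{thm:main}. In dimension four, a compact positive quaternionic K\"ahler manifold is homothetic to $S^4$ or $\mathbb{CP}^2$ by a theorem of Hitchin \cite{Hi}. In higher dimensions the LeBrun--Salamon conjecture states that it is homothetic to a Wolf space, that is, to a compact quaternionic K\"ahler symmetric space. Proofs of this conjecture have recently been given in the preprints \cite{O} and \cite[Thm.~1.1]{HLW}. We use these results only for the second sentence of the next corollary.

\begin{corollary}
A compact $\varepsilon$-quaternionic K\"ahler manifold which is not positive has discrete isometry group. Hence, up to multiplying the metric by a non-zero constant, the compact $\varepsilon$-quaternionic K\"ahler manifolds with non-discrete isometry group are exactly the Wolf spaces.
\end{corollary}

\begin{proof}
The isometry group of a compact pseudo-Riemannian manifold is a Lie group whose Lie algebra is the space of Killing fields.
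\end{proof}

Every manifold produced by the HK/QK or the para-HK/QK correspondence carries a non-zero Killing field \cite[Thm.~1]{DV}. By Theorem \ref{thm:main}, an indefinite manifold of this kind cannot be an open subset of a compact $\varepsilon$-quaternionic K\"ahler manifold to which this Killing field extends. In the following situation the extension is automatic.

\begin{corollary}
Let $M$ be a compact real analytic $\varepsilon$-quaternionic K\"ahler manifold with finite fundamental group which is not positive. Then no open subset of $M$ has a non-zero Killing field. In particular, no non-empty open subset is locally homogeneous or arises from the HK/QK or para-HK/QK correspondence. Moreover, the isometry group of $M$ is finite.
\end{corollary}

\begin{proof}
We may replace $M$ by its universal cover, which is compact. On a simply connected real analytic pseudo-Riemannian manifold, every Killing field on a connected open set extends globally \cite{N,A}. So the first claim follows from Theorem \ref{thm:main}. The isometry group of a compact simply connected real analytic pseudo-Riemannian manifold has finitely many components \cite{G}, and here it is discrete.
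\end{proof}

\subsection{Four-manifolds of signature $(2,2)$}

For $n=1$ and $\varepsilon=+1$, our definition describes the half conformally flat Einstein metrics of signature $(2,2)$ with non-zero scalar curvature. In this setting it is natural to allow conformal symmetries \cite{DW}.

\begin{corollary}
Let $(M,g)$ be a compact connected oriented Einstein four-manifold of signature $(2,2)$ which is self-dual or anti-self-dual. If $M$ has a non-zero conformal Killing vector field, then $g$ is Ricci-flat.
\end{corollary}

\begin{proof}
Suppose that $\mathrm{scal}\ne0$, and let $\mathcal L_Xg=2\varphi g$. Taking the Lie derivative of the Einstein equation gives the well-known identity
\[
\Hess\varphi=-\frac{\mathrm{scal}}{12}\,\varphi\,g .
\]
At a maximum or minimum point of $\varphi$ the Hessian is semi-definite, while $g$ is indefinite, so $\varphi$ vanishes there. Hence $\varphi=0$ and $X$ is a Killing field. By Theorem \ref{thm:main}, $X=0$.
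\end{proof}

\end{document}
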